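\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathbf{G}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\bs{\boldsymbol{\sigma}}

\begin{document}

\title{A short proof of solvability for the time-dependent hyperbolic Anderson model: Stratonovich regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~Chen found a necessary and sufficient condition for the Stratonovich solvability of the wave equation with a Gaussian potential that is fractional in time. We give a short proof of his theorem. It rests on one elementary estimate: the wave kernel integrates the covariance uniformly over all its time-space translates. We also determine the large-$t$ asymptotics of the expectation of the solution. The power of $t$ is the one stated by Chen, but the constant is strictly smaller than his.
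\end{abstract}

\section{Introduction}

The heat equation with a multiplicative Gaussian noise, or parabolic Anderson model, owes much of its theory to the Feynman--Kac formula (see \cite{HHNT}). The wave equation has no formula of comparable strength, and one works instead with the series obtained by iteration. Our subject is the equation
\begin{equation}\label{ham}
\frac{\partial^2u}{\partial t^2}=\Delta u+\dot W(t,x)\,u\quad\hbox{on }\R_+\times\R^d,
\qquad u(0,\cdot)=1,\quad \frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
in the Stratonovich sense. Here $\dot W$ is a centered Gaussian noise with
\begin{equation}\label{cov}
\E\,\dot W(s,x)\dot W(t,y)=|s-t|^{-\alpha_0}\gamma(x-y),\qquad
\gamma(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(d\xi).
\end{equation}
We always assume that $d\in\{1,2,3\}$, that $0<\alpha_0<1$, that $\mu$ is a non-negative tempered measure, and that the possibly generalized function $\gamma$ is non-negative.

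In the Skorohod regime the optimal condition for existence is due to Chen, Deya, Song and Tindel \cite{CDST}. In the Stratonovich regime, sufficient conditions for $d=1,2$ were given in \cite{Balan,CDST-1}, and Chen and Hu \cite{CH} settled the case of time-independent noise. The following is the main existence theorem of X.~Chen \cite[Theorem 1.1]{Chen}.

\begin{theorem}\label{th-1} Let $d=1,2,3$.
\begin{enumerate}
\item[(1)] Equation \eqref{ham} has a mild solution (Definition \ref{mild}) whenever
\begin{equation}\label{cond}
\int_{\R^d}(1+|\xi|^2)^{-\frac{2-\alpha_0}{2}}\mu(d\xi)<\infty .
\end{equation}
\item[(2)] Conversely, \eqref{cond} holds if, for some $t>0$, a square integrable solution is given by the Stratonovich expansion \eqref{series}.
\end{enumerate}
\end{theorem}

Our main purpose is a short proof of this theorem. The proof gives convergence of the expansion in every $L^q$, $q<\infty$, at no extra cost.

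The second theorem of \cite{Chen} concerns the growth of $\E u(t,x)$ when
\begin{equation}\label{hom}
\gamma\ne0,\qquad \gamma(cx)=c^{-\alpha}\gamma(x)\quad(c>0),\qquad 0<\alpha<2-\alpha_0 .
\end{equation}
That theorem is not correct as stated, and we prove a corrected version. Put
\[
b=4-\alpha,\qquad p=4-\alpha-\alpha_0 .
\]
Let $\mathcal A_d$ be the set of measurable $g$ on $[0,1]\times\R^d$ with $\int g^2(s,x)dx=1$ for all $s$ and $\cI(g):=\int_0^1\!\int|\nabla_xg|^2dxds<\infty$. For a kernel $k\ge0$ set
\[
Q(k,g)=\int_0^1\!\!\int_0^1k(s,r)\bigg[\iint\gamma(x-y)g^2(s,x)g^2(r,y)\,dxdy\bigg]dsdr .
\]
Write $\|\cdot\|$ for the norm of $L^2[0,1]$, and define
\begin{gather*}
k_\psi(s,r)=\Big(\int_0^1\psi\Big)^{-p}\,\Big|\int_s^r\psi\Big|^{-\alpha_0},\qquad
Q_*(g)=\inf_{\psi\ge0,\ \|\psi\|\le1}Q(k_\psi,g),\\
\cM_*=\sup_{g\in\mathcal A_d}\big\{Q_*(g)^{1/2}-\cI(g)\big\}.
\end{gather*}
Taking $\psi\equiv1$ in place of the infimum gives the constant $\cM$ of \cite{Chen}.

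\begin{theorem}\label{th-2} Under \eqref{hom} we have $0<\cM_*\le\cM<\infty$, and the solution \eqref{series} satisfies
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{-\frac{4-\alpha-\alpha_0}{3-\alpha}}\log\E u(t,x)
=(3-\alpha)\Big(2\,b^{-b}\cM_*^{\,b/2}\Big)^{\frac1{3-\alpha}} .
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{Chen} the quantity in the last parentheses is
\[
2\,b^{-b}\cM^{b/2}\cdot\frac{(b-2\alpha_0)^{(b-2\alpha_0)/2}\;b^{b/2}}{(b-\alpha_0)^{b-\alpha_0}} .
\]
The fraction exceeds $1$ because $y\log y$ is strictly convex. So the value stated there is too large for all admissible parameters. Remark \ref{gap} locates the error.

Two recent works treat related asymptotics. L.~Chen \cite{LC} constructs the Stratonovich solution and gives a variational formula for the growth of its second moment. Balan, L.~Chen and Wang \cite{BCW} find the moment asymptotics in the Skorohod regime for $d=1$, and they refer to the constant of \cite{Chen} as a proposed one. We have seen only parts of \cite{LC} and claim no priority for noticing the gap.

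We now describe the ideas. By Wick's formula, a moment of the expansion is a sum of integrals over chains of time-space points that are paired by the covariance. In \cite[Section 3]{Chen} the last point of a chain is integrated out using the time order between that point and its partner. This leads to an induction with three norms and three cases. A separate argument with Laplace transforms and Brownian intersection local times then removes the smoothing. We keep the idea of integrating out the last point, and observe that \emph{the position of the partner does not matter}. Indeed, the level sets of $|r-c|^{-\alpha_0}$ are intervals wherever $c$ lies, and $\sin(\rho r)$ has integral at most $2/\rho$ over any interval. The points can therefore be removed one by one, as in Khas'minskii's lemma \cite{Kh}. The same estimate makes each removal a strongly convergent operator, which disposes of the smoothing.

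For Theorem \ref{th-2} we borrow the Laplace representation of $|t|^{-\alpha_0}$ from \cite{Chen} and the passage from the wave kernel to Brownian motion from \cite{CH}. We keep the resulting weight in a positive form and evaluate it by the usual mean-field argument: a tangent line from above and Jensen's inequality from below. The Brownian asymptotics that we need are close to those of \cite{CHSX}. We prove them directly, using Maurey's sampling argument \cite{Pisier} and the change of drift of Donsker and Varadhan \cite{DV}.

Section \ref{M} recalls the definitions. Sections \ref{bound}--\ref{E} contain the whole proof of Theorem \ref{th-1}. Sections \ref{B}--\ref{P} are needed only for Theorem \ref{th-2}.

\section{The expansion and its approximations}\label{M}

The definitions in this section are those of \cite[Section 2]{Chen}. For a random variable, $\|\cdot\|_q$ is the $L^q(\P)$ norm.

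\subsection{Green's function}

For $d\le3$ the fundamental solution of the wave equation at time $r$ is a non-negative measure $G(r,dy)$. It is $r$ times the law of $rY$, for a fixed random vector $Y$ with $|Y|\le1$, and
\begin{equation}\label{fourier}
\int e^{i\xi\cdot y}G(r,dy)=\frac{\sin(r|\xi|)}{|\xi|}.
\end{equation}
For $z=(t,x)$ define the measure $\G(z,dw)$ on $\R_+\times\R^d$ by
\[
\int f(w)\,\G(z,dw)=\int_0^tdr\int f(t-r,x-y)\,G(r,dy).
\]
It is weakly continuous in $z$. We work on the compact sets
\[
\cC=\{(s,y):\ 0\le s\le T,\ s+|y|\le T'\},\qquad 0<T\le T' .
\]
If $z\in\cC$, then $\G(z,\cdot)$ is carried by $\cC$.

\subsection{The smoothed noise}

Let $m_\beta(d\lambda)=\Gamma(\beta)^{-1}\lambda^{\beta-1}d\lambda$ on $(0,\infty)$, so that $\int e^{-\lambda s}m_\beta(d\lambda)=s^{-\beta}$. For $\sigma=(\epsilon,\delta)\in(0,\infty)^2$ put
\[
\gamma^0_\delta(s)=\int_0^{1/\delta}e^{-\lambda|s|}m_{\alpha_0}(d\lambda),\qquad
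\gamma_\epsilon(x)=\int e^{i\xi\cdot x-\epsilon|\xi|^2/2}\mu(d\xi),
\]
and $K_\sigma(s,x)=\gamma_\delta^0(s)\gamma_\epsilon(x)$. Since $\gamma_\epsilon$ is $\gamma$ convolved with a heat kernel, $K_\sigma$ is bounded, continuous and non-negative. The smoothed noises $\dot W_\sigma$ are continuous, centered, jointly Gaussian fields with
\[
\E\,\dot W_{(\epsilon,\delta)}(z)\dot W_{(\epsilon',\delta')}(z')=K_{(\epsilon+\epsilon',\,\delta\vee\delta')}(z-z').
\]

\subsection{Stratonovich integrals}

\begin{definition}\label{mild}
A random field $u$ is a mild solution of \eqref{ham} if, for every $z$,
\[
u(z)=1+\lim_{\sigma\to0}\int u(w)\dot W_\sigma(w)\,\G(z,dw)\qquad\hbox{in }L^2(\P).
\]
\end{definition}

For $\bs=(\sigma_1,\dots,\sigma_n)$ let
\[
S_n^{\bs}(z_0)=\int\prod_{k=1}^n\dot W_{\sigma_k}(z_k)\,\G(z_{k-1},dz_k).
\]
The multiple Stratonovich integral $S_n(z)$ is the $L^2$ limit of $S_n^{(\sigma,\dots,\sigma)}(z)$ as $\sigma\to0$, when this limit exists. It is denoted by $S_n(g_n(\cdot,t,x))$ in \cite{Chen}. The Stratonovich expansion is
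\begin{equation}\label{series}
u(z)=\sum_{n=0}^\infty S_n(z),\qquad S_0=1 .
\end{equation}
For $d=3$, \cite{Chen} defines $S_n^{\bs}$ by mollifying $G$ and passing to the limit. This gives the same variable, because $\prod_k\dot W_{\sigma_k}(z_k)$ is a bounded continuous function of $(z_1,\dots,z_n)$ with values in $L^2(\P)$.

\section{A bound for the Stratonovich moments}\label{bound}

In this section and the next we assume \eqref{cond}. Equivalently, for all $T>0$,
\[
A(T):=\frac2{1-\alpha_0}\int\min\big(T,|\xi|^{-1}\big)^{2-\alpha_0}\mu(d\xi)<\infty .
\]

\begin{lemma}\label{key}
For a bounded Borel function $f$ on $\cC$ and $z,z'\in\cC$, let
\[
P_\sigma f(z,z')=\int f(w)K_\sigma(w-z')\,\G(z,dw).
\]
Then $|P_\sigma f|\le A(T)\sup|f|$. If $f$ is continuous, then $P_\sigma f$ converges uniformly on $\cC^2$ as $\sigma\to0$.
\end{lemma}

\begin{proof}
We first show that for every interval $I\subset[0,T]$, every $c\in\R$ and every $\rho\ge0$,
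\begin{equation}\label{osc}
\bigg|\int_I\gamma^0_\delta(r-c)\,\frac{\sin\rho r}{\rho}\,dr\bigg|
\le\frac2{1-\alpha_0}\min\big(T,\rho^{-1}\big)^{2-\alpha_0}.
\end{equation}
Each level set $J_y=\{\gamma^0_\delta>y\}$ is an interval centered at $0$. The integral of $\sin\rho r$ over the interval $I\cap(c+J_y)$ has modulus at most
$\min(|J_y|,2/\rho)=|J_y\cap[-1/\rho,1/\rho]|$.
Integrating over $y>0$, we bound the left side of \eqref{osc} by
\[
\frac1\rho\int_{-1/\rho}^{1/\rho}\gamma^0_\delta(r)\,dr\le\frac{2\rho^{\alpha_0-2}}{1-\alpha_0}.
\]
The bound with $T$ follows from $|\sin\rho r|\le\rho T$. This proves \eqref{osc}.

Now take $f(s,y)=1_J(s)e^{i\eta\cdot y}$, where $J$ is an interval. Write $z=(t,x)$ and $z'=(t',x')$. By \eqref{fourier},
\[
P_\sigma f(z,z')=\int\mu(d\xi)\,e^{i\eta\cdot x+i\xi\cdot(x-x')-\epsilon|\xi|^2/2}
\int_{[0,t]\cap(t-J)}\gamma^0_\delta(r-t+t')\,\frac{\sin(r|\xi+\eta|)}{|\xi+\eta|}\,dr .
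\]
For $f=1$, \eqref{osc} gives $P_\sigma1\le A(T)$. As $K_\sigma$ and $\G$ are non-negative, the first assertion follows.

For fixed $\eta$, \eqref{osc} dominates the inner integral by a $\mu$-integrable function of $\xi$ that does not depend on $\sigma,z,z'$. The inner integral converges uniformly in $(z,z')$, because $\gamma_\delta^0\to|\cdot|^{-\alpha_0}$ in $L^1[-T,T]$. By dominated convergence, $P_\sigma f$ converges uniformly. Every continuous function on $\cC$ is a uniform limit of linear combinations of such $f$, so the first assertion extends the convergence to it.
\end{proof}

Let $q$ be even and $N=qn$. A product of $q$ integrals $S_n^{\bs_1}(z_0),\dots,S_n^{\bs_q}(z_0)$ involves $q$ chains of $n$ points. Number the points $z_1,\dots,z_N$ chain after chain. Let $k^-=0$ if $z_k$ is the first point of its chain, and $k^-=k-1$ otherwise. By Wick's formula,
\begin{equation}\label{wick}
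\E\prod_{l=1}^qS_n^{\bs_l}(z_0)=\sum_{\cD}\int\prod_{(j,k)\in\cD}K_{\sigma_{jk}}(z_k-z_j)\prod_{k=1}^N\G(z_{k^-},dz_k).
\end{equation}
The sum is over the $(N-1)!!$ partitions $\cD$ of $\{1,\dots,N\}$ into pairs $(j,k)$ with $j<k$. The parameters $\sigma_{jk}$ tend to $0$ when $\bs_1,\dots,\bs_q$ do. We say that $j$ \emph{opens} and $k$ \emph{closes} the pair $(j,k)$.

\begin{theorem}\label{th-3}
For all even $q\ge2$, all $n\ge1$ and all $\bs$,
\begin{equation}\label{moment}
\|S_n^{\bs}(t,x)\|_q\le\Big(\frac{e^2q\,t^2A(t)}{n}\Big)^{n/2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\cD$ and $\theta>0$. Let $r_k\ge0$ be the time difference between $z_{k^-}$ and $z_k$. The $r_k$ add up to at most $t$ along each chain. Hence the integral in \eqref{wick} can only increase if we insert the factor $e^{\theta qt}\prod_{j\text{ opens}}e^{-\theta r_j}$.

Integrate out $z_N,z_{N-1},\dots,z_1$ in this order, each time bounding the result by a constant. If $k$ closes a pair, then $z_k$ occurs only in $K_{\sigma_{jk}}(z_k-z_j)\G(z_{k^-},dz_k)$ when its turn comes, and Lemma \ref{key} gives the factor $A(t)$. If $j$ opens a pair, its covariance factor has already been removed, and we get at most $\int_0^\infty re^{-\theta r}dr=\theta^{-2}$. Since $(N-1)!!\le N^{N/2}$,
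\[
\E\big[S_n^{\bs}(t,x)\big]^q\le e^{\theta qt}\big(NA(t)\theta^{-2}\big)^{N/2}.
\]
Take $\theta=n/t$.
\end{proof}

\section{Stratonovich integrability}\label{S}

\begin{theorem}\label{th-4}
As $\sigma_1,\dots,\sigma_n\to0$ in any manner, $S_n^{\bs}(z)$ converges in every $L^q$, $q<\infty$, uniformly in $z\in\cC$. The limit $S_n$ is $L^q$-continuous and satisfies \eqref{moment}.
\end{theorem}

\begin{proof}
Let $q$ be even and fix $\cD$. As a function of $z_0$, the integral in \eqref{wick} is $T_1\cdots T_N1$, where $T_k:C(\cC^{k+1})\to C(\cC^k)$ integrates out $z_k$. If $k$ opens a pair, the integration is against $\G(z_{k^-},dz_k)$, and $T_k$ is a fixed bounded operator. If $k$ closes $(j,k)$, it is against $K_{\sigma_{jk}}(z_k-z_j)\G(z_{k^-},dz_k)$. By Lemma \ref{key}, $T_k$ then has norm at most $A(T)$ and converges on every product $F(z_0,\dots,z_{k-1})f(z_k)$. Such products span a dense subspace, so $T_k$ converges strongly.

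A product of uniformly bounded, strongly convergent operators converges strongly. Thus \eqref{wick} has a limit, uniformly on $\cC$, as $\bs_1,\dots,\bs_q\to0$. In the binomial expansion of $\E(S_n^{\bs}-S_n^{\bs'})^q$ all the mixed moments have this same limit, and the coefficients add up to $0$. So $S_n^{\bs}$ is uniformly Cauchy in $L^q$. Continuity and \eqref{moment} pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{th-1}}\label{E}

\emph{Part (1).} By \eqref{moment}, the series \eqref{series} converges in every $L^q$, uniformly on $\cC$. Its sum $u$ is $L^q$-continuous, and we take a measurable version. For fixed $\sigma$, $z\in\cC$ and any measurable field $v$, the inequalities of Minkowski and H\"older give
\[
\Big\|\int v(w)\dot W_\sigma(w)\,\G(z,dw)\Big\|_2\le C_{\sigma,T}\sup_{w\in\cC}\|v(w)\|_4 .
\]
Therefore, in $L^2$,
\[
\int u(w)\dot W_\sigma(w)\,\G(z,dw)=\sum_{n=0}^\infty\ \lim_{\bs\to0}S_{n+1}^{(\sigma,\bs)}(z).
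\]
By Theorem \ref{th-3} the terms have summable $L^2$ bounds that do not depend on $\sigma$. By Theorem \ref{th-4} the $n$-th term tends to $S_{n+1}(z)$ as $\sigma\to0$. Hence the sum tends to $u(z)-1$, and $u$ is a mild solution.

\medskip
\emph{Part (2).} As in \cite{Chen}, we use only that $S_2(t,x)$ exists. Then $\E S_2^{(\sigma,\sigma)}(t,x)$ has a finite limit. Put $h(r)=\frac12(t-r)^2\gamma_\delta^0(r)$. By \eqref{fourier} and integration by parts,
\begin{align*}
\E S_2^{(\sigma,\sigma)}(t,x)&=\int\mu(d\xi)\,e^{-\epsilon|\xi|^2}\int_0^th(r)\frac{\sin(r|\xi|)}{|\xi|}\,dr\\
&=\int\mu(d\xi)\,e^{-\epsilon|\xi|^2}\int_0^t\big(-h'(r)\big)\frac{1-\cos(r|\xi|)}{|\xi|^2}\,dr .
\end{align*}
Here $-h'(r)\ge\frac12(t-r)^2|(\gamma^0_\delta)'(r)|$, and $|(\gamma^0_\delta)'(r)|\to\alpha_0r^{-1-\alpha_0}$ as $\delta\to0$. By Fatou's lemma,
\[
\infty>\int_{|\xi|\ge1}\frac{\mu(d\xi)}{|\xi|^2}\int_0^{t/2}\frac{1-\cos(r|\xi|)}{r^{1+\alpha_0}}\,dr
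\ge\int_0^{t/2}\frac{1-\cos r}{r^{1+\alpha_0}}\,dr\int_{|\xi|\ge1}\frac{\mu(d\xi)}{|\xi|^{2-\alpha_0}} .
\]
Since $\mu$ is locally finite, \eqref{cond} follows. \qed

\section{A representation of the first moment}\label{B}

From now on we assume \eqref{hom}. Then $\mu(cE)=c^\alpha\mu(E)$ for Borel sets $E$. Hence \eqref{cond} holds, and
\begin{equation}\label{scale}
\int\min\big(1,y|\xi|^{-2}\big)\mu(d\xi)=Cy^{\alpha/2},\qquad y>0.
\end{equation}
The odd terms of \eqref{series} have mean zero. Dilating time and space by $t$ changes $(\epsilon,\delta)$ into $(\epsilon/t^2,\delta/t)$ and produces the factor $t^{pn}$ in the mean of the term of order $2n$. By Theorem \ref{th-4},
\begin{equation}\label{power}
\E u(t,x)=\sum_{n=0}^\infty a_nt^{pn},\qquad a_n=\E S_{2n}(1,0).
\end{equation}

Let $B$ be a Brownian motion in $\R^d$ with generator $\Delta$. Given $\epsilon_n>0$, define the random measure
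\[
\nu_n(ds\,dr)=\gamma_{\epsilon_n}\big(B(ns)-B(nr)\big)\,dsdr\qquad\hbox{on }[0,1]^2 .
\]

\begin{theorem}\label{th-5}
One can choose $\epsilon_n\to0$ so that $a_n/2\le\tilde a_n\le a_n$ for all $n\ge1$, where
\begin{equation}\label{rep}
\tilde a_n=\frac{2n^{\alpha n/2}}{n!\,\Gamma(pn+1)}\,\E\int_0^\infty y^{pn+1}dy\int e^{-\|w\|^2}
\prod_{j=1}^n1_{\{s_j<r_j\}}\nu_n(ds_j\,dr_j)\,m_{\alpha_0}(d\lambda_j)
\end{equation}
and $w=y+\sum_j\lambda_j1_{[s_j,r_j]}\in L^2[0,1]$.
\end{theorem}

\begin{proof}
Apply Wick's formula to $S_{2n}^{(\sigma,\dots,\sigma)}(t,0)$, write each covariance as an integral over $(\lambda,\xi)$, and integrate against $e^{-t}dt$. The steps of the chain decouple, and each is evaluated by $\int_0^\infty e^{-\theta r}\rho^{-1}\sin(\rho r)\,dr=(\theta^2+\rho^2)^{-1}$. Now let $\sigma\to0$. Use dominated convergence on the left, where \eqref{moment} gives a polynomial bound in $t$, and monotone convergence on the right. We obtain
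\[
\Gamma(pn+1)\,a_n=\sum_\cD\int\prod_{l=1}^{2n}\frac1{(1+c_l)^2+|\eta_l|^2}\prod_{(j,k)\in\cD}m_{\alpha_0}(d\lambda_{jk})\mu(d\xi_{jk}),
\]
where $(c_l,\eta_l)$ is the sum of $(\lambda_{jk},\xi_{jk})$ over the pairs with $j<l\le k$.

Write the $l$-th factor as $\int_0^\infty\exp\{-\tau_l((1+c_l)^2+|\eta_l|^2)\}d\tau_l$, and append the factor $1=\int_0^\infty e^{-\tau_{2n+1}}d\tau_{2n+1}$. The first $2n$ partial sums of the $\tau_l$ are ordered points of $[0,T]$, where $T=\sum_l\tau_l$. Together with $\cD$ they describe an unordered family of $n$ intervals $[s_j,r_j]\subset[0,T]$. So the right side equals
\begin{multline*}
\frac1{n!}\int_0^\infty dT\int\exp\bigg\{-\int_0^T\Big[\Big(1+\sum_j\lambda_j1_{[s_j,r_j]}\Big)^2+\Big|\sum_j\xi_j1_{[s_j,r_j]}\Big|^2\Big]\bigg\}\\
\times\prod_{j=1}^n1_{\{0<s_j<r_j<T\}}\,ds_jdr_j\,m_{\alpha_0}(d\lambda_j)\mu(d\xi_j).
\end{multline*}
Put $T=y^2$ and replace $(s_j,r_j,\lambda_j,\xi_j)$ by $(y^2s_j,y^2r_j,\lambda_j/y,\sqrt n\,\xi_j/y)$. This produces the factor $2n^{\alpha n/2}y^{pn+1}dy$ and the exponent $-\|w\|^2-n\|\sum_j\xi_j1_{[s_j,r_j]}\|^2$. Finally,
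\[
\E\prod_j\gamma_\epsilon\big(B(ns_j)-B(nr_j)\big)=\int e^{-n\|\sum_j\xi_j1_{[s_j,r_j]}\|^2}\prod_je^{-\epsilon|\xi_j|^2/2}\mu(d\xi_j).
\]
Hence, for fixed $n$, $\tilde a_n$ increases to $a_n$ as $\epsilon_n\downarrow0$.
\end{proof}

\begin{remark}\label{gap}\rm
In the proof of \cite[Theorem 6.1]{Chen}, an integral over ordered times is extended to the cube as if the kernel $(\theta|s-r|+i(\beta(s)-\beta(r)))^{-\alpha_0}$ were symmetric in $(s,r)$. Here $\beta$ is a linear Brownian motion. Exchanging $s$ and $r$ in fact conjugates this kernel. The extension replaces the term $\|\sum_j\lambda_j1_{[s_j,r_j]}\|^2$ of $\|w\|^2$ by $\|\sum_j\pm\lambda_j1_{[s_j,r_j]}\|^2$, with independent signs. For $n\ge2$ the resulting formula is only an upper bound, so it cannot give the lower bound in \cite[Theorem 1.2]{Chen}.
\end{remark}

\section{Weighted intersection local times}\label{T}

Write $X_n(k)=\int k\,d\nu_n$. For an integer $M\ge1$ let $J_1,\dots,J_M$ be the consecutive subintervals of $[0,1]$ of length $1/M$. In this section $N=n/M$.

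\begin{lemma}\label{band}
Let $U(\xi)=\sum_{j=1}^M\big|\int_{J_j}e^{i\xi\cdot B(ns)}ds\big|^2$. With $C$ independent of $n$, $M$ and $\xi$,
\[
\|U(\xi)\|_n\le\frac CM\min\Big(1,\frac{1+M/n}{|\xi|^2}\Big),\qquad
\big\|X_n(1_{\{|s-r|\le1/M\}})\big\|_n\le\frac CM\Big(1+\frac Mn\Big)^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Clearly $U\le1/M$. Also $U=(nM|\xi|^2)^{-1}\sum_j\zeta_j$, where the $\zeta_j$ are independent copies of $\zeta=N^{-1}|\xi|^2|\int_0^Ne^{i\xi\cdot B(s)}ds|^2$ with $B(0)=0$. By It\^o's formula,
\[
|\xi|^2\Big|\int_0^Ne^{i\xi\cdot B(s)}ds\Big|\le|\xi\cdot B(N)|+\Big|\int_0^Ne^{i\xi\cdot B(s)}\,\xi\cdot dB(s)\Big|.
\]
The right side involves three real martingales, each with quadratic variation at most $2N|\xi|^2$. So $\E e^{c\zeta}\le e$ for an absolute constant $c>0$. It follows that $\P\{c\sum_j\zeta_j>M+y\}\le e^{-y}$ and $\|\sum_j\zeta_j\|_n\le C(M+n)$. This gives the first bound.

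Cover the band $\{|s-r|\le1/M\}$ by the squares $J_j\times J_l$ with $|j-l|\le1$. Its $\nu_n$-measure is then at most $3\int U\,d\mu$. Minkowski's inequality and \eqref{scale} give the second bound.
\end{proof}

The first bound has a deterministic counterpart. Let $\mathcal F$ be the set of $f\in W^{1,2}(\R^d)$ with $\int f^2=1$, and write $\cI(f)=\int|\nabla f|^2$. Since $\int|\nabla f^2|\le2\cI(f)^{1/2}$,
\begin{equation}\label{det}
\big|\widehat{f^2}(\xi)\big|^2\le\min\big(1,4\cI(f)|\xi|^{-2}\big),\qquad\hbox{where }\ \widehat{f^2}(\xi)=\int e^{i\xi\cdot x}f^2(x)dx .
\end{equation}
Thus the bracket in the definition of $Q$ is, for almost all $(s,r)$, an absolutely convergent Fourier integral. It is the limit of the same expression with $\gamma_\epsilon$, so it is non-negative. Moreover $Q(1,g)\le C(1+\cI(g))$.

\begin{theorem}\label{th-6}
Let $\mathcal K$ be a non-empty, bounded, equicontinuous family of non-negative functions on $[0,1]^2$. Then
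\begin{equation}\label{ldp}
\lim_{n\to\infty}\Big\|\inf_{k\in\mathcal K}X_n(k)\Big\|_n=\sup_{g\in\mathcal A_d}e^{-\cI(g)}\inf_{k\in\mathcal K}Q(k,g).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Reduction.} Replace each $k$ by its averages $k_{jl}$ over the squares $J_j\times J_l$. Since $\|X_n(1)\|_n$ and $e^{-\cI(g)}Q(1,g)$ are bounded, both sides change by $o(1)$ as $M\to\infty$, uniformly in $n$. Next replace $\gamma_{\epsilon_n}$ and $\gamma$ by $\gamma_\epsilon$, with $\epsilon>0$ fixed. By Lemma \ref{band} and \eqref{det}, for large $n$ both sides change by at most
\[
C\int\big(1-e^{-\epsilon|\xi|^2/2}\big)\min(1,|\xi|^{-2})\,\mu(d\xi),
\]
which tends to $0$ with $\epsilon$. So it suffices to treat fixed $M$ and $\epsilon$.

Regard $H=L^2(e^{-\epsilon|\xi|^2/2}\mu(d\xi);\mathbb C)$ as a real Hilbert space. The vectors $e_x(\xi)=e^{i\xi\cdot x}$ satisfy $\langle e_x,e_y\rangle=\gamma_\epsilon(x-y)$. Put
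\[
\ell_j=\frac1N\int_{(j-1)N}^{jN}e_{B(s)}\,ds,\qquad
\Phi(y_1,\dots,y_M)=\inf_{k\in\mathcal K}\frac1{M^2}\sum_{j,l}k_{jl}\langle y_j,y_l\rangle .
\]
On $M$-tuples of averages of the $e_x$, the function $\Phi$ is non-negative and Lipschitz. For $f\ge0$, $\cI(f)$ is a convex function of $f^2$. Hence averaging $g^2(s,\cdot)$ over each $J_j$ does not increase $\cI(g)$, and our task is to show that
\[
\|\Phi(\ell_1,\dots,\ell_M)\|_n\longrightarrow\Sigma_0:=\sup_{f_1,\dots,f_M\in\mathcal F}
\Phi\big(\widehat{f_1^2},\dots,\widehat{f_M^2}\big)\exp\Big\{-\frac1M\sum_j\cI(f_j)\Big\}.
\]
The left side does not depend on the law of $B(0)$.

\medskip
\emph{Lower bound.} By density we may assume that each $f_j$ is smooth, positive, and a multiple of $e^{-|x|}$ outside a compact set. Start $B$ with law $f_1^2dx$, and define $\tilde\P$ by
\[
\frac{d\tilde\P}{d\P}=\prod_{j=1}^M\frac{f_j(B(jN))}{f_j(B((j-1)N))}\exp\Big\{-\int_{(j-1)N}^{jN}\frac{\Delta f_j}{f_j}(B(s))\,ds\Big\}.
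\]
By Girsanov's theorem, on the $j$-th block $B$ is under $\tilde\P$ the diffusion with the bounded drift $2\nabla f_j/f_j$. This diffusion is ergodic with invariant law $f_j^2dx$. The ratios $f_j/f_{j+1}$ are bounded, so by induction the block starts with a density at most $Cf_j^2$. By the ergodic theorem, in $\tilde\P$-probability, $\ell_j\to\widehat{f_j^2}$ in $H$ and the block average of $\Delta f_j/f_j$ tends to $-\cI(f_j)$. The product of the prefactors is at most $C/f_1(B(0))$. Hence, with $\tilde\P$-probability tending to $1$,
\[
\frac{d\P}{d\tilde\P}\ge\exp\Big\{-N\sum_j\cI(f_j)-o(n)\Big\}.
\]
This gives $\liminf\|\Phi(\ell_1,\dots,\ell_M)\|_n\ge\Sigma_0$.

\medskip
\emph{Upper bound.} Fix $\eta>0$. Choose $\beta$ so large that $\log(\Phi+\eta)$ is $(\beta/M)$-Lipschitz in each variable, and let
\[
F(y)=\inf_{f\in\mathcal F}\big\{\cI(f)+\beta\|y-\widehat{f^2}\|_H\big\},\qquad y\in H .
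\]
By the definition of $\Sigma_0$,
\[
\Phi(\ell_1,\dots,\ell_M)^n\le(\Sigma_0+\eta)^n\prod_{j=1}^Me^{NF(\ell_j)}.
\]
The function $F$ is invariant under multiplication by $e_x$, so the $F(\ell_j)$ are independent and identically distributed. It remains to prove
\begin{equation}\label{subexp}
\E e^{NF(\ell_1)}\le e^{o(N)}.
\end{equation}
We may take $B(0)$ uniform on the unit cube. Let $\Omega_N=\{\max_{s\le N}|B(s)|\le N^2\}$. Its complement has probability $O(e^{-cN^3})$ and $F(\ell_1)$ is bounded, so we may restrict to $\Omega_N$.

Fix $\rho>0$. Sample $m$ independent points $x_1,\dots,x_m$ from the occupation measure of the path on $[0,N]$. The mean square distance from $m^{-1}\sum_le_{x_l}$ to $\ell_1$ is at most $\gamma_\epsilon(0)/m$. Take $m$ large and round the $x_l$ to a fine lattice, both independently of $N$. We obtain a deterministic set $\mathcal N\subset H$, of cardinality polynomial in $N$, such that on $\Omega_N$ the vector $\ell_1$ is within $\rho$ of some $y\in\mathcal N$.

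The function $F$ is convex and $\beta$-Lipschitz, so at each $y\in\mathcal N$ it has a subgradient $h$ with $\|h\|_H\le\beta$. Thus $\cI(f)\ge F(\widehat{f^2})\ge F(y)+\langle h,\widehat{f^2}-y\rangle$ for all $f\in\mathcal F$. For the bounded potential $V(x)=\langle h,e_x\rangle$ this says that
\[
\Lambda:=\sup_{f\in\mathcal F}\Big\{\int Vf^2-\cI(f)\Big\}\le\langle h,y\rangle-F(y).
\]
If $\|\ell_1-y\|_H\le\rho$, it follows that $NF(\ell_1)\le\int_0^NV(B(s))ds-N\Lambda+2N\beta\rho$. By the Feynman--Kac formula and the spectral theorem,
\[
\E\Big[e^{\int_0^NV(B(s))ds};\,\Omega_N\Big]\le\int_{[0,1]^d}e^{N(\Delta+V)}1_{\{|\cdot|\le N^2\}}\,dx\le CN^de^{N\Lambda}.
\]
Summing over $y\in\mathcal N$ and letting $\rho\to0$ proves \eqref{subexp}.
\end{proof}

\section{Proof of Theorem \ref{th-2}}\label{P}

Put
\[
R=\sqrt{2bn},\qquad\omega_n=\frac{n^{\alpha n/2}e^{bn/2}}{2^n\,n!\,R^{bn}},\qquad
\Sigma=\sup_{g\in\mathcal A_d}e^{-\cI(g)}Q_*(g).
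\]
We shall prove that
\begin{equation}\label{goal}
\lim_{n\to\infty}(\tilde a_n/\omega_n)^{1/n}=\Sigma .
\end{equation}

Let us first deduce the theorem. Let $\kappa=\sup_gQ_*(g)\cI(g)^{-\alpha/2}$. Since $k_\psi\ge1$ when $\|\psi\|\le1$, a Gaussian trial function shows that $\kappa>0$. By the Cauchy--Schwarz inequality, \eqref{det} and \eqref{scale},
\[
Q_*(g)\le Q(|s-r|^{-\alpha_0},g)\le C\int_0^1\cI\big(g(s,\cdot)\big)^{\alpha/2}ds\le C\,\cI(g)^{\alpha/2}.
\]
So $\kappa$ and $\cM$ are finite. The dilation $g\mapsto c^{d/2}g(s,cx)$ multiplies $Q_*$ by $c^\alpha$ and $\cI$ by $c^2$. Optimizing over $c$ gives
\[
\Sigma=\kappa\Big(\frac\alpha{2e}\Big)^{\alpha/2},\qquad\Big(\frac{\cM_*}b\Big)^{b/2}=\frac{\kappa\,\alpha^{\alpha/2}}{16}.
\]
By \eqref{goal}, Theorem \ref{th-5} and Stirling's formula,
\[
\lim_{n\to\infty}\big((n!)^{3-\alpha}a_n\big)^{1/n}=\tfrac12e^{\alpha/2}(2b)^{-b/2}\,\Sigma=2\,b^{-b}\cM_*^{\,b/2}.
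\]
Now \eqref{limit} follows from \eqref{power} and the elementary relation $\log\sum_ny^n(n!)^{-\beta}\sim\beta y^{1/\beta}$ as $y\to\infty$, with $\beta=3-\alpha$.

\subsection{Upper bound for (\ref{goal})}

Fix $\tau\in(0,1)$ and let $\Psi_\tau=\{\psi:\ \psi\ge\tau,\ \|\psi\|\le1\}$. Split $\|w\|^2$ into $(1-\tau)\|w\|^2+\tau\|w\|^2$. Complete the square in the first part and drop the non-negative cross terms in the second. For every $\psi\in\Psi_\tau$ this gives
\[
\|w\|^2\ge R\langle\psi,w\rangle-\frac{bn}{2(1-\tau)}+\tau\sum_j\lambda_j^2(r_j-s_j).
\]
With this bound the integral in \eqref{rep} factorizes. The integral over $y$ equals $\Gamma(pn+2)(R\int_0^1\psi)^{-pn-2}$. Each integral over $\lambda$ is at most
\[
R^{-\alpha_0}\min\Big\{\Big(\int_s^r\psi\Big)^{-\alpha_0},\ C_\tau\Big(\frac n{r-s}\Big)^{\alpha_0/2}\Big\}.
\]
Let $M_0$ be a power of $2$ and $\bar k_\psi=\min(k_\psi,\tau^{-b}M_0^{\alpha_0})$. Then $k_\psi=\bar k_\psi$ when $|s-r|>1/M_0$. We decompose the remaining band dyadically. Since $\psi$ may be chosen separately for each Brownian path, we obtain
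\[
\tilde a_n\le C_\tau\,\omega_n\,e^{\frac{b\tau n}{2(1-\tau)}}\ \E\Big[\inf_{\psi\in\Psi_\tau}X_n(\bar k_\psi)+C_\tau Y_n\Big]^n,
\]
where, with $M$ running over powers of $2$,
\[
Y_n=\sum_{M\ge M_0}\min\big(M,\sqrt{nM}\big)^{\alpha_0}X_n\big(1_{\{|s-r|\le1/M\}}\big).
\]
By Lemma \ref{band} and $\alpha+\alpha_0<2$,
\[
\|Y_n\|_n\le C\sum_{M\ge M_0}M^{\alpha_0-1}+C\sum_{M>n}\frac{(nM)^{\alpha_0/2}}M\Big(\frac Mn\Big)^{\alpha/2}
\le C\big(M_0^{\alpha_0-1}+n^{\alpha_0-1}\big).
\]
The family $\{\bar k_\psi:\psi\in\Psi_\tau\}$ is bounded and equicontinuous, because $|\int_s^r\psi|\le|s-r|^{1/2}$. So Theorem \ref{th-6} applies to it. If $\psi\ge0$ and $\|\psi\|\le1$, then $(1-\tau)\psi+\tau\in\Psi_\tau$, and therefore $\inf_{\Psi_\tau}Q(\bar k_\psi,g)\le(1-\tau)^{-b}Q_*(g)$. By Minkowski's inequality,
\[
\limsup_{n\to\infty}(\tilde a_n/\omega_n)^{1/n}\le e^{\frac{b\tau}{2(1-\tau)}}\Big[(1-\tau)^{-b}\Sigma+C_\tau M_0^{\alpha_0-1}\Big].
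\]
Let $M_0\to\infty$ and then $\tau\to0$.

\subsection{Lower bound for (\ref{goal})}

Fix $L\ge2$. In \eqref{rep} replace $(y,\lambda_j)$ by $(y/R,\lambda_j/R)$. We have
\[
\frac{2y^{pn+1}dy}{R^2\,\Gamma(pn+1)}=\frac{y^2}{bp\,n^2}\,m_{pn}(dy),
\]
and $m_{pn}$ is the $n$-fold convolution of $m_p$. So we may write $y=y_1+\dots+y_n$, and restrict to $1/L\le y_j\le L$ and $\lambda_j\le L$.

For a fixed path, consider the measure $m_p(dy)\,m_{\alpha_0}(d\lambda)\,1_{\{s<r\}}\nu_n(ds\,dr)$ with these restrictions. Let $\pi$ be its image under $v=y+\lambda1_{[s,r]}$. It is a finite non-zero measure on non-negative functions of norm at most $2L$, and
\[
\tilde a_n\ge\frac{n^{\alpha n/2}}{bpL^2\,n!\,R^{bn}}\,\E Z,\qquad
Z=\int\exp\Big\{-\frac{\|v_1+\dots+v_n\|^2}{2bn}\Big\}\prod_{j=1}^n\pi(dv_j).
\]
The function $\varphi(\psi)=\frac b2\|\psi\|^2+\log\int e^{-\langle\psi,v\rangle}\pi(dv)$ is smooth, convex and coercive on $L^2[0,1]$. Let $\psi$ be its minimizer, and let $\tilde\pi$ be the probability measure proportional to $e^{-\langle\psi,v\rangle}\pi(dv)$. The first order condition says that $\tilde\pi$ has mean $b\psi$. In particular $\psi\ge0$ and $\|\psi\|\le L$. Completing the square and applying Jensen's inequality,
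\[
Z=e^{n\varphi(\psi)}\int\exp\Big\{-\frac{\|\sum_j(v_j-b\psi)\|^2}{2bn}\Big\}\prod_{j=1}^n\tilde\pi(dv_j)\ge e^{n\varphi(\psi)-2L^2/b}.
\]
Moreover $e^{\varphi(\psi)}=\frac12e^{b/2}X_n(k^L_\psi)$, where
\[
k^L_\psi(s,r)=e^{\frac b2(\|\psi\|^2-1)}\int_{1/L}^Le^{-y\int_0^1\psi}\,m_p(dy)\int_0^Le^{-\lambda|\int_s^r\psi|}\,m_{\alpha_0}(d\lambda).
\]
Thus $\tilde a_n\ge c_L\,\omega_n\,\E[\inf_\psi X_n(k_\psi^L)]^n$, the infimum being over $\psi\ge0$ with $\|\psi\|\le L$. These kernels form a bounded equicontinuous family. By Theorem \ref{th-6}, for every $g\in\mathcal A_d$,
\[
\liminf_{n\to\infty}(\tilde a_n/\omega_n)^{1/n}\ge e^{-\cI(g)}q_L,\qquad q_L:=\inf_{\psi\ge0}Q(k^L_\psi,g).
\]

It remains to show that the increasing limit of $q_L$ is at least $Q_*(g)$. We may assume that this limit is finite and that $Q(1,g)>0$. Choose $\psi_L\ge0$ with $Q(k_{\psi_L}^L,g)\le q_L+1/L$. Keeping only $y,\lambda\le2$ shows that $k^L_\psi\ge c\exp\{\frac b2\|\psi\|^2-4\|\psi\|\}$. Hence the $\psi_L$ are bounded in $L^2[0,1]$, and they converge weakly along a subsequence to some $\psi\ge0$. Along it, Fatou's lemma gives
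\[
\liminf_Lk^L_{\psi_L}\ge e^{\frac b2(\|\psi\|^2-1)}k_\psi\qquad\hbox{pointwise}.
\]
The case $\psi=0$ is excluded, since it would make the limit of $q_L$ infinite. As $e^{(\rho^2-1)/2}\ge\rho$, the right side is at least $\|\psi\|^bk_\psi=k_{\psi/\|\psi\|}$. A second use of Fatou's lemma gives $\lim_Lq_L\ge Q_*(g)$. This proves \eqref{goal} and Theorem \ref{th-2}. \qed

\begin{thebibliography}{99}

\bibitem{Balan}
Balan, R. M. Stratonovich solution for the wave equation. arXiv:2105.08802 (2021).

\bibitem{BCW}
Balan, R. M., Chen, L. and Wang, J. Exact super-exponential moment growth for the one-dimensional hyperbolic Anderson model: Skorohod regime. arXiv:2611.37647 (2026).

\bibitem{LC}
Chen, L. {\sl Stratonovich Waves Driven by Space-Time Gaussian Noise.} arXiv:2611.23014 (2026).

\bibitem{Chen}
Chen, X. Time-dependency in hyperbolic Anderson model: Stratonovich regime. arXiv:2510.01412 (2025).

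\bibitem{CDST-1}
Chen, X., Deya, A., Song, J. and Tindel, S. Hyperbolic Anderson model 2: Strichartz estimates and Stratonovich setting. {\sl Int. Math. Res. Not.} (2023), no. 21, 18575--18628.

\bibitem{CDST}
Chen, X., Deya, A., Song, J. and Tindel, S. Solving the hyperbolic Anderson model 1: Skorohod setting. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 61} (2025), 1794--1814.

\bibitem{CH}
Chen, X. and Hu, Y. Hyperbolic Anderson equations with general time-independent Gaussian noise: Stratonovich regime. {\sl Ann. Probab.} {\bf 53} (2025), 2144--2195.

\bibitem{CHSX}
Chen, X., Hu, Y., Song, J. and Xing, F. Exponential asymptotics for time-space Hamiltonians. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51} (2015), 1529--1561.

\bibitem{DV}
Donsker, M. D. and Varadhan, S. R. S. Asymptotic evaluation of certain Markov process expectations for large time, I. {\sl Comm. Pure Appl. Math.} {\bf 28} (1975), 1--47.

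\bibitem{HHNT}
Hu, Y., Huang, J., Nualart, D. and Tindel, S. Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency. {\sl Electron. J. Probab.} {\bf 20} (2015), 1--50.

\bibitem{Kh}
Khas'minskii, R. Z. On positive solutions of the equation $\mathfrak Au+Vu=0$. {\sl Theory Probab. Appl.} {\bf 4} (1959), 309--318.

\bibitem{Pisier}
Pisier, G. Remarques sur un r\'esultat non publi\'e de B. Maurey. {\sl S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Expos\'e 5, \'Ecole Polytechnique, Palaiseau.

\end{thebibliography}

\end{document}
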